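\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{adjustbox}

\begin{document}
\title{Charged pion polarizability from a two-loop low-energy theorem and dispersion relations for $\gamma\gamma\to\pi\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
We derive a two-loop low-energy theorem which ties the combination $(\alpha_1-\beta_1)+m_\pi^2(\alpha_2-\beta_2)/6$ of charged pion polarizabilities to the axial form factor measured in $\pi\to e\nu\gamma$. Nine of the thirteen couplings of order $p^6$ cancel in this relation. The other four form two combinations. One is known from a sum rule for $\tau$ decays, and the other, estimated at large $N_c$, is a $3\%$ effect. The theorem supplies the condition that a recent dispersive analysis of $\gamma\gamma\to\pi\pi$ had to take from a fit to the neutral channel. We obtain $(\alpha_1-\beta_1)_{\pi^\pm}=5.1(5)\times10^{-4}\,\mathrm{fm}^3$. The uncertainty is half that of the two-loop chiral prediction, and the sensitivity to the vector-meson left-hand cut is about eight times smaller than in the fit.
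}
\maketitle

\section{Introduction}\label{sec:1}

The polarizabilities of the pion describe its response to an electromagnetic field and fix the low-energy expansion of the $\gamma\gamma\to\pi\pi$ amplitude. For the charged pion, COMPASS has measured $\alpha_1-\beta_1=4.0(1.2)(1.4)$ \cite{COMPASS}. Here and below, dipole and quadrupole polarizabilities are given in units of $10^{-4}\,\mathrm{fm}^3$ and $10^{-4}\,\mathrm{fm}^5$. The theoretical benchmark is the two-loop result of chiral perturbation theory (ChPT), $5.7(1.0)$ \cite{GIS}, which updated Ref.~\cite{Burgi}. Lattice studies of the electric polarizability are under way \cite{Feng,Luke}, but we know of none that gives $\alpha_1-\beta_1$ at the physical pion mass with a complete error budget.

Dispersive analyses usually take this quantity, or its allowed range, as input \cite{GM,HPS,DP}. Ermolina, Danilkin and Vanderhaeghen \cite{EDV} extracted it instead, using a conformal series for the heavier left-hand cuts. Of their four coefficients, two were matched to vector-meson exchange, one was fixed by the Adler zero, and one was fitted to $\gamma\gamma\to\pi^0\pi^0$ data. The outcome, $2.4(4)(3)^{+1.0}_{-0.0}$, lies well below the chiral value and depends strongly on the vector-meson coupling. Chiral symmetry enters that analysis only in the neutral channel.

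In this work we provide a chiral constraint for the charged channel. At leading order, $\alpha_1-\beta_1$ is proportional to the axial form factor $F_A$ of $\pi\to e\nu\gamma$ \cite{Terentev}. Both quantities are known to two loops \cite{GIS,BT}, but the two calculations have been combined only through the value of $\bar l_6-\bar l_5$, with the couplings of order $p^6$ estimated separately in each. We show that most of these couplings cancel once the quadrupole polarizability is included with the right weight. This weight is borrowed from Garc\'ia-Mart\'in and Moussallam \cite{GM}, who noticed that $6(\alpha_1-\beta_1)+m_\pi^2(\alpha_2-\beta_2)$ depends on a single coupling of order $p^6$ for the \emph{neutral} pion. To our knowledge, the relation for the charged pion, Eq.~(\ref{eq:LET}) below, is new.

\section{Formalism}\label{sec:2}

We work in the isospin limit and use the notation
\begin{align}
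&D=\alpha_1-\beta_1\,,\qquad Q=\alpha_2-\beta_2\,,\qquad S=D_c+\frac{m_\pi^2}{6}\,Q_c\,,\nonumber\\
&N=\frac{\alpha}{16\pi^2F_\pi^2m_\pi}\,,\qquad x=\frac{m_\pi^2}{16\pi^2F_\pi^2}\,,\qquad \ell=\ln\frac{m_\pi^2}{\mu^2}\,,
\end{align}
where the subscripts $c$ and $n$ denote the charged and neutral pion. The couplings of order $p^4$ are the usual $\bar l_i$, with $\bar l_\Delta=\bar l_6-\bar l_5$. Those of order $p^6$ are written as $\hat c_i=256\pi^4c_i^r(\mu)$, in the basis of \cite{BCE}.

The two-loop polarizabilities are given in Eqs.~(6.2)--(6.6) of \cite{GIS}:
\begin{align}\label{eq:DQ}
D_c=N\left(\tfrac23\,\bar l_\Delta+x\,d_1\right),\qquad m_\pi^2\,Q_c=N\left(2+x\,d_2\right),
\end{align}
with
\begin{align}
d_1&=a_1^r+8b^r-\frac43\left[\ell\Big(\bar l_1-\bar l_2+\bar l_\Delta-\frac{65}{12}\Big)-\frac{\bar l_1+\bar l_2}{3}+\frac{\bar l_3}{4}-\bar l_\Delta\bar l_4+\frac{263}{144}-\frac{53\pi^2}{64}\right],\nonumber\\
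d_2&=12a_2^r-24b^r-\ell\,(10+4\bar l_\Delta)-\frac{218\bar l_1+238\bar l_2}{45}-\frac{8\bar l_3}{15}+4\bar l_4-4\bar l_\Delta-\frac{56}{45}-\frac{1199\pi^2}{1920}\,.\label{eq:d12}
\end{align}
They contain thirteen couplings of order $p^6$,
\begin{align}
a_1^r&=-16\,(6\hat c_6+\hat c_{29}-\hat c_{30}-3\hat c_{34}+\hat c_{35}+2\hat c_{46}-4\hat c_{47}+\hat c_{50})\,,\nonumber\\
a_2^r&=8\hat c_{29}-8\hat c_{30}+\hat c_{31}+\hat c_{32}-2\hat c_{33}+4\hat c_{44}+8\hat c_{50}-4\hat c_{51}\,,\nonumber\\
b^r&=-\tfrac12\,(\hat c_{31}+\hat c_{32}-2\hat c_{33}-4\hat c_{44})\,.\label{eq:ab}
\end{align}

For the decay $\pi(p)\to e\nu\gamma(k)$ we need $F_A=-\sqrt2\,m_\pi A$ at zero invariant mass of the lepton pair, where $p\cdot k=m_\pi^2/2$. After renormalization, and with general counterterms in place of the resonance estimate, Eq.~(23) of \cite{BT} reads
\begin{align}
F_\pi A={}&(2l_6^r-4l_5^r)\left[1+x\Big(16\pi^2l_4^r-\frac{\ell}{2}\Big)\right]-\frac{x\,\ell}{2}\left(10l_6^r-20l_5^r-8l_1^r+4l_2^r\right)\nonumber\\
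&-\frac{x}{16\pi^2}\left[\frac{13}{6}(1+\ell)-\frac{307}{5400}+\frac12\Big(\frac{1+\ell}{9}+\frac{1427}{16200}\Big)+\tilde\Delta\right]
+16\pi^2x\Big(r_{A1}^r+\frac{r_{A2}^r}{2}\Big).\label{eq:BT}
\end{align}
The two-loop integral $\tilde\Delta=(4\pi)^4\Delta(1/2)=-0.0046$ follows from Eq.~(42) of \cite{BT}. The counterterms are \cite{BCE} (see also the three-flavor form in \cite{UP})
\begin{align}
r_{A1}^r&=48c_6^r-16c_{34}^r+8c_{35}^r-8c_{44}^r+16c_{46}^r-16c_{47}^r+8c_{50}^r\,,\nonumber\\
r_{A2}^r&=8c_{44}^r-16c_{50}^r+4c_{51}^r\,.\label{eq:rA}
\end{align}
We multiply Eq.~(\ref{eq:BT}) by $-32\pi^2N$ and insert $2l_5^r-l_6^r=\bar l_\Delta/(96\pi^2)$, $2l_1^r-l_2^r=(\bar l_1-\bar l_2)/(48\pi^2)$ and $16\pi^2l_4^r=\bar l_4+\ell$. This brings it to the form of Eq.~(\ref{eq:DQ}),
\begin{align}
\frac{\sqrt2\,\alpha F_A}{F_\pi m_\pi^2}&=N\left(\tfrac23\,\bar l_\Delta+x\,d_A\right),\nonumber\\
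d_A&=r_A+\frac23\,\bar l_\Delta(\bar l_4-2\ell)-\frac43\,\ell\,(\bar l_1-\bar l_2)+\frac{40}{9}\,\ell+\frac{14317}{3240}+2\tilde\Delta\,,\label{eq:dA}
\end{align}
where $r_A=-256\pi^4(2r_{A1}^r+r_{A2}^r)$.

The quantity $S$ involves $d_1+d_2/6$, whose counterterm is $a_1^r+2a_2^r+4b^r$. From Eqs.~(\ref{eq:ab}) and (\ref{eq:rA}),
\begin{align}
a_1^r+2a_2^r+4b^r&=-96\hat c_6-16\hat c_{35}-32\hat c_{46}+48\hat c_{34}+16\hat c_{44}+64\hat c_{47}-8\hat c_{51}\,,\nonumber\\
r_A&=-96\hat c_6-16\hat c_{35}-32\hat c_{46}+32\hat c_{34}+8\hat c_{44}+32\hat c_{47}-4\hat c_{51}\,.\label{eq:cancel}
\end{align}
The six couplings $c_{29},\dots,c_{33}$ and $c_{50}$ are absent from both lines, and $c_6$, $c_{35}$, $c_{46}$ drop out of the difference. In the loop part of $d_1+d_2/6-d_A$, the large term $\ell\,(\bar l_1-\bar l_2)$ cancels as well. The terms with $\bar l_\Delta$ add up to $\frac23\bar l_\Delta(\bar l_4-\ell-1)$, and the remaining coefficient of $\ell$ is $\frac{65}{9}-\frac53-\frac{40}{9}=\frac{10}{9}$. Subtracting Eq.~(\ref{eq:dA}) from $S$ thus gives the low-energy theorem
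\begin{align}\label{eq:LET}
(\alpha_1-\beta_1)_{\pi^\pm}+\frac{m_\pi^2}{6}\,(\alpha_2-\beta_2)_{\pi^\pm}=\frac{\sqrt2\,\alpha F_A}{F_\pi m_\pi^2}+N\left[\frac13+x\,(\sigma+\kappa+L)+\mathcal O(x^2)\right],
\end{align}
where
\begin{align}
\sigma&=16\,\hat c_{34}\,,\qquad \kappa=8\hat c_{44}+32\hat c_{47}-4\hat c_{51}+\frac23\,\bar l_\Delta(\bar l_4+\ell)\,,\label{eq:sk}\\
L&=\frac{10}{9}\,\ell-\frac23\,\bar l_\Delta(2\ell+1)-\frac{49\bar l_1+59\bar l_2}{135}-\frac{19}{45}\,\bar l_3+\frac23\,\bar l_4+L_0\,,\label{eq:L}\\
L_0&=\frac{11521\pi^2}{11520}-\frac{22879}{3240}-2\tilde\Delta=2.818\,.\nonumber
\end{align}
The weight $1/6$ is already fixed by removing $c_{29}$, and the coefficient of $F_A$ by the leading order. The other cancellations therefore also test the mutual consistency of the published expressions.

Both $\sigma$ and $\kappa$ belong to Green functions that are simpler than the Compton amplitude. The coupling $c_{34}$ multiplies $\langle\chi_+f_{+\mu\nu}f_+^{\mu\nu}\rangle$, so $\sigma$ is the counterterm for the quark-mass dependence of the vacuum polarization at zero momentum.

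The basis of Eq.~(\ref{eq:ab}) refers to the isovector part of the photon. Terms that mix it with the isoscalar part are forbidden by $G$ parity. Two isoscalar photons enter at this order only through $F_{\mu\nu}F^{\mu\nu}\langle u_\rho u^\rho\rangle$, $F_{\mu\rho}F_\nu{}^{\rho}\langle u^\mu u^\nu\rangle$ and $F_{\mu\nu}F^{\mu\nu}\langle\chi_+\rangle$. For equal photon helicities only the trace of $F_{\mu\rho}F_\nu{}^{\rho}$ contributes. The first two operators therefore add to $D_c+s\,Q_c/12$ a multiple of $2p_1\cdot p_2=s-2m_\pi^2$, where $p_{1,2}$ are the pion momenta, and leave $S$ unchanged. The third is the isoscalar part of the same vacuum-polarization counterterm. Hence Eq.~(\ref{eq:LET}) holds for the physical photon, provided that $\sigma$ refers to the full electromagnetic current.

In the three-flavor theory, the relevant operators are $C_{61}\langle\chi_+f_+f_+\rangle$ and $C_{62}\langle\chi_+\rangle\langle f_+f_+\rangle$. Their light-quark traces are $\frac59m_\pi^2$ and $\frac43m_\pi^2$, compared with $\frac12m_\pi^2$ for $c_{34}$. In addition, the kaon loop in $\gamma\gamma\to\pi^+\pi^-$ has half the weight of the pion loop \cite{BC} and adds $Nm_\pi^2/(6m_K^2)$ to $S$. With dimensionless $C_i^r$, this leads to
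\begin{align}\label{eq:sigma}
\sigma\simeq4096\pi^4\left(\frac{10}{9}\,C_{61}^r+\frac83\,C_{62}^r\right)+\frac{8\pi^2F_\pi^2}{3m_K^2}\,.
\end{align}
We have dropped the kaon tadpole, which is proportional to $1+\ln(m_K^2/\mu^2)\approx0.1$ at $\mu=M_\rho$.

The constant $\kappa$ is a slope of the $\langle VAP\rangle$ correlator in the chiral limit. Let the vector and axial currents carry light-like momenta, and the pseudoscalar density the momentum $r$. At large $N_c$, the invariant function whose pion pole defines $F_A$ has the expansion \cite{KN,VAP}
\begin{align}\label{eq:VAP}
\mathcal F(0,0,r^2)=\frac{4B_0}{r^2}\left[L_9+L_{10}+\Big(C_{78}+4C_{82}-\frac12C_{88}\Big)\frac{r^2}{F^2}+\dots\right].
\end{align}
For two flavors, the corresponding operators have the coefficients $l_5-l_6/2$, $c_{44}$, $c_{47}$ and $c_{51}$. There is one more tree graph, because the term $l_4\nabla^\mu\chi^\dagger\nabla_\mu U$ multiplies the coupling of the density to the pion by $1+l_4r^2/F^2$. Including it, the bracket in Eq.~(\ref{eq:VAP}) becomes $\big[\frac23\bar l_\Delta+\kappa\,r^2/(16\pi^2F^2)\big]/(128\pi^2)$. This is why the $l_4$ term was grouped with $\kappa$ in Eq.~(\ref{eq:sk}). Equating the two expansions and inserting the resonance values of \cite{VAP} gives
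\begin{align}\label{eq:kappa}
\kappa\simeq2048\pi^4\Big(C_{78}+4C_{82}-\frac12C_{88}\Big)\simeq-256\pi^4F_\pi^4\,\frac{M_V^2+M_A^2+M_P^2}{M_V^2M_A^2M_P^2}\,.
\end{align}
The terms proportional to $1/M_V^4$, which dominate each of the three couplings, cancel in this combination.

The structure of Eq.~(\ref{eq:LET}) has a simple interpretation, analogous to the Cheng--Dashen theorem \cite{CD}. If the pions are taken off shell, the contact terms of order $p^6$ are linear in $s$ and $p_1^2+p_2^2$. They take the same value at $(s,p_1^2,p_2^2)=(2m_\pi^2,m_\pi^2,m_\pi^2)$ as at the soft-pion point $(2m_\pi^2,0,2m_\pi^2)$. There the Ward identity yields a sigma term and the $\langle VAP\rangle$ correlator at $r^2=2m_\pi^2$. The derivation above does not rely on this argument.

To separate $D_c$ from $Q_c$ we use the S-wave representation of \cite{EDV}. For isospin $I=0,2$, the Born-subtracted amplitude is
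\begin{align}\label{eq:MO}
\bar h_I(s)=\Omega_I(s)\Big(R_I(s)+\sum_{n\ge1}C_{n,I}\,\xi^n(s)\Big),\qquad \xi=\frac{\sqrt{s-s_L}-\sqrt{-s_L}}{\sqrt{s-s_L}+\sqrt{-s_L}}\,.
\end{align}
Here $\Omega_I$ is the Omn\`es function, $R_I$ describes the rescattering of the Born term, and $s_L\approx-M_V^2$. The second derivative of the series at $s=0$ is matched to vector exchange and is proportional to the squared $VP\gamma$ coupling $g^2$. We define $D_0=(2D_c+D_n)/3$ and $D_2=D_c-D_n$, and likewise for $Q$. Up to a small D-wave term that does not depend on the $C_{n,I}$, one has $2\alpha\,\bar h_I/(m_\pi s)=D_I+s\,Q_I/12+\dots$ in the corresponding normalization. Expanding Eq.~(\ref{eq:MO}) to order $s^2$ then gives
\begin{align}\label{eq:slope}
Q_I-Q_I^{\pi}-w_I\,(D_I-D_I^{\pi})=g^2\,V_I\,,\qquad w_I=12\,\Omega_I'(0)\,,
\end{align}
where the superscript $\pi$ marks the pion-pole result and $V_I$ is a constant. This holds wherever the series is truncated beyond its first term.

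Two solutions with the same $g$ differ in $2\alpha\,\bar h_I/(m_\pi s)$ by $\delta D_I\,\Omega_I(s)$, up to terms of order $s^2/s_L^2$. At the Adler zero $s_A=m_\pi^2$ this ratio is $10^{-3}$. If both solutions have the zero, then $\delta D_2=\frac32\rho\,\delta D_0$ with $\rho=\Omega_0(s_A)/\Omega_2(s_A)$. Using $D_c=D_0+D_2/3$ and $D_n=D_0-2D_2/3$, we find
\begin{align}\label{eq:line}
\frac{\delta Q_c}{\delta D_c}=\frac{2w_0+\rho\,w_2}{2+\rho}\equiv\lambda\,,\qquad
\frac{\delta Q_n}{\delta D_c}=\frac{2(w_0-\rho\,w_2)}{2+\rho}\,,\qquad
\frac{\delta D_n}{\delta D_c}=\frac{2(1-\rho)}{2+\rho}\,.
\end{align}
The matching conditions and the Adler zero thus fix $q\equiv Q_c-\lambda D_c$ without any cross-section data. In \cite{EDV} the fit selects a point on the line (\ref{eq:line}). The low-energy theorem selects
\begin{align}\label{eq:master}
D_c=\frac{S-m_\pi^2\,q/6}{1+\lambda\,m_\pi^2/6}\,.
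\end{align}

\section{Results}\label{sec:3}

We adopt the parameters of \cite{GIS}: $F_\pi=92.4$~MeV, $m_\pi=139.57$~MeV, $\mu=770$~MeV, $\bar l_1=-0.4(6)$, $\bar l_2=4.3(1)$, $\bar l_3=2.9(2.4)$, $\bar l_4=4.4(2)$ and $\bar l_\Delta=3.0(3)$. They give $N=2.980$, $x=0.01445$, $\ell=-3.416$, $m_\pi^2/6=0.0834\,\mathrm{fm}^{-2}$ and $L=10.7(1.6)$. The error of $\bar l_\Delta$ contributes $0.6$ to the leading term of Eq.~(\ref{eq:DQ}), but only $0.05$ to Eq.~(\ref{eq:LET}).

PIBETA finds $F_A=0.0119(1)$ for $F_V=0.0259$ \cite{PIBETA}, which is essentially a measurement of $F_V+F_A$. With $F_V=0.0262(5)$ from $\pi^0\to\gamma\gamma$ \cite{UP}, this implies $F_A=0.0116(5)$. For isospin breaking we add a relative error $m_{\pi^\pm}/m_{\pi^0}-1=3.4\%$ to this term. The polarizability quoted in \cite{PIBETA} does not include the two-loop effects considered here.

For $\sigma$ we use $C_{61}^r=1.0(3)\times10^{-5}$ and $C_{62}^r=0.0(2)\times10^{-5}$, as compiled in \cite{UP}. The first comes from a sum rule for $\tau$ decays \cite{DK}, and the second is suppressed at large $N_c$. Equation~(\ref{eq:sigma}) then gives $\sigma=5.4(2.5)$.

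With $M_V=0.775$~GeV, $M_A=1.23$~GeV and $M_P=1.3$~GeV, Eq.~(\ref{eq:kappa}) gives $\kappa=-4.5$. We assign it an error of $100\%$, since one three-resonance coupling in $C_{82}$ is not fixed by short-distance constraints \cite{RChT,UP}. This range contains the value $-2.0$ obtained without pseudoscalar resonances \cite{KN}. It also covers the choice of the matching scale, because $L$ changes by at most $2.5$ for $\mu$ between $0.5$ and $1$~GeV.

We estimate the omitted orders as $36\%$ of the two-loop term in Eq.~(\ref{eq:LET}). This is the relative size of the two-loop correction to $Q_c$ in \cite{GIS}, which converges more slowly than $D_c$. Adding all errors in quadrature, we obtain
\begin{align}\label{eq:S}
S&=\underbrace{5.11(22)(17)}_{F_A}+\underbrace{0.99}_{N/3}+\underbrace{0.23(11)}_{\sigma}-\underbrace{0.19(19)}_{\kappa}+\underbrace{0.46(7)}_{L}\pm\underbrace{0.18}_{\mathcal O(x^2)}\nonumber\\
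&=6.60(40)\,.
\end{align}
The fit of \cite{EDV} corresponds to $S=3.8(5)$ for $g^{\rm eff}=0.326\,\mathrm{GeV}^{-1}$ and to $S=5.0(5)$ for $g^{\rm PDG}=0.38\,\mathrm{GeV}^{-1}$. These values would require $\kappa\approx-70$ and $\kappa\approx-43$, an order of magnitude beyond Eq.~(\ref{eq:kappa}).

The slopes $w_I$ can be read off from the three solutions in Table~1 of \cite{EDV}. For the pion pole, $g^{\rm eff}$ and $g^{\rm PDG}$, respectively, that table gives
\begin{align}
(D_0,Q_0)&=(6.20,\,20.33)\,,\quad(1.17,\,21.00)\,,\quad(1.73,\,23.83)\,,\nonumber\\
(D_2,Q_2)&=(-3.3,\,-6.7)\,,\quad(3.7,\,-13.5)\,,\quad(5.0,\,-15.7)\,.
\end{align}
Eliminating $V_I$ from Eq.~(\ref{eq:slope}) with $(g^{\rm PDG}/g^{\rm eff})^2=1.359$ leads to $w_0=1.1(2)\,\mathrm{fm}^2$ and $w_2=-0.2(2)\,\mathrm{fm}^2$, where the errors allow for rounding. As a check, $w_0$ should be close to twice the squared scalar radius of the pion, $1.22(8)\,\mathrm{fm}^2$ \cite{CGL}. We then have $\rho\simeq\exp[(w_0-w_2)m_\pi^2/12]=1.06$, and the three ratios in Eq.~(\ref{eq:line}) are $\lambda=0.65(15)\,\mathrm{fm}^2$, $0.86\,\mathrm{fm}^2$ and $-0.04$.

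The two couplings give $q=14.9$ and $q=16.4$, for which Eq.~(\ref{eq:master}) yields $D_c=5.08$ and $4.96$. The change of coupling that moved the fitted polarizability by $1.0$ now moves it by $0.12$. The error of $\lambda$ affects $D_c$ by $0.03$.

Since vector exchange need not saturate the left-hand cut, we allow a wider range for $q$. The analysis of \cite{GM}, which includes axial and tensor exchange, and the Roy--Steiner sum rule of \cite{HPS} both correspond to $q\approx11.6$. The two sets of couplings in \cite{GIS} correspond to $12.5$ and $18.0$. One may also keep the fit of \cite{EDV} and extrapolate it linearly in $g^2$ until Eq.~(\ref{eq:S}) is met, which gives $q=18.4$ and $D_c=4.8$. The range $q=14.9(3.5)$ covers all these values, and our final result is
\begin{align}\label{eq:final}
(\alpha_1-\beta_1)_{\pi^\pm}=5.08\,(38)_S\,(28)_q\times10^{-4}\,\mathrm{fm}^3=5.1(5)\times10^{-4}\,\mathrm{fm}^3\,.
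\end{align}
It agrees with COMPASS and with the earlier two-loop prediction, and has half the uncertainty of the latter (see Table~\ref{tab:1}).

\begin{table}[h]
\caption{Dipole and quadrupole polarizabilities from the low-energy theorem and Eq.~(\ref{eq:line}), together with earlier determinations. Our central values use $g^{\rm eff}$, and those in square brackets $g^{\rm PDG}$. Our neutral entries are the values of \cite{EDV} moved along the line (\ref{eq:line}), without a new error analysis. In the ChPT column, square brackets refer to the second set of couplings in \cite{GIS}.}
\begin{adjustbox}{width=1\textwidth}
\begin{tabular}{cccccc}
\hline\hline
 & Present work & Ermolina et al.~\cite{EDV} & Garc\'ia-Mart\'in et al.~\cite{GM} & ChPT \cite{GIS,GIS0} & COMPASS \cite{COMPASS}\\ \hline
$(\alpha_1-\beta_1)_{\pi^\pm}$ & $5.1(5)\ [5.0]$ & $2.4(4)(3)^{+1.0}_{-0.0}$ & $4.7$ & $5.7(1.0)\ [5.5]$ & $4.0(1.2)(1.4)$\\
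$(\alpha_1-\beta_1)_{\pi^0}$ & $-1.4\ [-1.7]$ & $-1.3(3)(0)^{+0.0}_{-0.3}$ & $-1.25(17)$ & $-1.9(2)$ & $-$\\
$(\alpha_2-\beta_2)_{\pi^\pm}$ & $18.2(3.3)\ [19.6]$ & $16.5(4)(2)^{+2.1}_{-0.0}$ & $14.7(2.1)$ & $16.2\ [21.6]$ & $-$\\
$(\alpha_2-\beta_2)_{\pi^0}$ & $32.3\ [35.6]$ & $30.0(4)(3)^{+4.3}_{-0.0}$ & $32.1(2.1)$ & $37.6(3.3)$ & $-$\\ \hline
$S$ & $6.6(4)$ & $3.8(5)^{+1.2}_{-0.0}$ & $5.9$ & $7.1\ [7.3]$ & $-$\\
\hline\hline
\end{tabular}
\end{adjustbox}
\label{tab:1}
\end{table}

Equation~(\ref{eq:LET}) is exact at two loops. The errors assigned to $\kappa$, $q$, isospin breaking and higher orders are estimates rather than strict bounds. The gain in precision does not hinge on the cancellation in Eq.~(\ref{eq:kappa}). If the errors of $C_{78}$, $C_{82}$ and $C_{88}$ listed in \cite{UP}, $(3,1,1)\times10^{-5}$, are treated as independent, the error of $\kappa$ grows to $10$, but that of Eq.~(\ref{eq:final}) only to $0.6$. We claim no improved precision for the other three polarizabilities.

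We have not refitted the cross sections. The shift in $D_c$ is many times the fit error of \cite{EDV}, so a two-term series matched to vector exchange is unlikely to satisfy both Eq.~(\ref{eq:LET}) and the $\pi^0\pi^0$ data above $0.6$~GeV. Either further conformal terms are needed, which leave Eq.~(\ref{eq:master}) intact, or the matching has to change, which is what the range of $q$ allows for. The data themselves do not exclude a polarizability of this size, since the ChPT values were shown in \cite{EDV} to describe them with $\chi^2/N_{\rm data}=1.0$.

A natural next step is a fit with a longer conformal series and with Eq.~(\ref{eq:S}) imposed as a constraint. The constants $\sigma$ and $\kappa$ require only two- and three-point functions and could be computed on the lattice. The $\gamma\gamma\to\pi^+\pi^-$ measurement at Jefferson Lab can then test Eq.~(\ref{eq:LET}) without recourse to resonance models.

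\end{document}
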